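\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Sh}{\check{S}}
\newcommand{\conj}[1]{\overline{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[Divisors which avoid the \v{S}ilov boundary]{On the problem of bounded functions vanishing on divisors which avoid the \v{S}ilov boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Rudin, a divisor in the polydisk which stays away from the distinguished boundary is the zero set of a bounded holomorphic function. Krantz asked for an extension to smoothly bounded pseudoconvex domains, with the \v{S}ilov boundary in place of the torus. We show that the extension is false in every dimension $n\geq 2$. We construct a Hartogs domain with a smooth plurisubharmonic defining function, and in it a properly embedded ball of dimension $n-1$ which avoids the \v{S}ilov boundary and is a set of uniqueness for $H^\infty$, and even for $H^p$ with any $p>2$. The exponent is sharp: in the same domain, every divisor avoiding the \v{S}ilov boundary is contained in the zero set of a non-zero function in $H^2$. In a second domain, of worm type, such divisors can be sets of uniqueness for any prescribed growth class.
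\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $\Omega$ be a bounded domain in $\C^n$, $n\geq 2$, and let $A(\Omega)$ be the algebra of functions continuous on $\conj\Omega$ and holomorphic in $\Omega$. The \v{S}ilov boundary $\Sh(\Omega)$ is the smallest closed subset of $\partial\Omega$ on which every member of $A(\Omega)$ attains its maximum modulus. By a divisor we always mean an effective one, and we say that it \textit{avoids the \v{S}ilov boundary} if the closure of its support is disjoint from $\Sh(\Omega)$. For the polydisk, $\Sh(\Omega)$ is the torus, and Rudin proved in \cite{rudin67} that every divisor which avoids it is the zero divisor of a bounded holomorphic function (see also \cite{rudinbook}). Stout placed this result in the framework of the second Cousin problem with bounded data \cite{stout}, and Alexander showed that, under an additional separation hypothesis, bounded functions on such a divisor have bounded extensions \cite{alexander}.

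If $\Omega$ is pseudoconvex with $C^\infty$ boundary, then by results of Basener, Hakim--Sibony and Pflug (see \cite{basener}, \cite{hakimsibony}, \cite{pflug}) we have
\begin{equation}\label{silov}
\Sh(\Omega)=\text{the closure of the set of strictly pseudoconvex points of }\partial\Omega .
\end{equation}
The rest of the boundary is thus the interior of the set on which the Levi form degenerates, and it plays the role of the open faces of the polydisk. In the 1995 edition of the Several Complex Variables Problem List, Krantz posed the following problem \cite[Problem 5.6.1]{list}: if $\Omega$ is a smoothly bounded pseudoconvex domain and $V$ is a divisor which avoids the \v{S}ilov boundary, prove that some non-zero bounded holomorphic function on $\Omega$ vanishes on $V$. We are not aware of an earlier answer. In this note we show that the assertion is false, and we measure by how much it fails.

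It has long been known that the most obvious route to a positive answer is closed. Sibony \cite{sibony} showed that $\bar\partial$ need not be solvable with uniform estimates on smoothly bounded pseudoconvex domains in $\C^3$. Berndtsson \cite{berndtsson} gave an example in $\C^2$, Forn\ae ss and Sibony \cite{fornaesssibony} showed that $L^p$ estimates and the corona theorem can fail there as well, and Du \cite{du} has recently found examples with real analytic boundary. These results do not decide Krantz's problem. The function he asks for may have additional zeros and may be as small as it likes near the boundary, so it is not enough to rule out bounded solutions of one Cousin problem. One has to produce a \textit{set of uniqueness}, that is, a divisor on which only the zero function of the class vanishes.

Our main theorem concerns a family of Hartogs domains, which we now describe. Throughout the paper, $\kappa$ is the smooth function on the real line determined by
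\begin{equation}\label{kappa}
\kappa(s)=0\quad (s\leq 0),\qquad \kappa'(s)=e^{s-1/s}\quad (s>0).
\end{equation}
Note that $\kappa''\geq\kappa'\geq 0$. Put $\chi(z)=\kappa(|z|^2-9)/\kappa(7)$, so that $\chi=0$ for $|z|\leq 3$ and $\chi=1$ for $|z|=4$. A real function $\varphi\in C^\infty(\C)$ will be called \textit{admissible} if it is harmonic in the unit disk $\D$, $\varphi(0)=0$, and $\Delta\varphi(z)>0$ for $|z|>1$. With $z\in\C$ and $w\in\C^{n-1}$, we set
\begin{equation}\label{domain}
\Omega_\varphi=\{\rho<0\},\qquad \rho(z,w)=|w|^2e^{2\varphi(z)}+\chi(z)-1 .
\end{equation}
We shall see that $\rho$ is a plurisubharmonic defining function. Write $\varphi=\re g$ in $\D$, with $g$ holomorphic and $g(0)=0$. In the coordinates
\begin{equation}\label{coords}
(z,\xi)=(z,we^{g(z)}),
\end{equation}
the part of $\Omega_\varphi$ lying over $\D$ is the product $\D\times\B$, where $\B$ is the unit ball of $\C^{n-1}$. The complement of the \v{S}ilov boundary in $\partial\Omega_\varphi$ is exactly the face $\D\times\partial\B$. When $n=2$, this is a face of the bidisk.

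In the statement below, $H^p$ denotes the usual Hardy space (see Section \ref{prelim}). A modulus of continuity is a concave increasing function $\omega$ with $\omega(0)=0$. We call it \textit{weaker than H\"older} if $s^\beta=o(\omega(s))$ as $s\to0$, for every $\beta>0$.

\begin{thm}\label{main}
Let $n\geq2$ and let $\omega$ be a modulus of continuity weaker than H\"older. There exists an admissible function $\varphi$ for which the following two statements hold.
\begin{enumerate}[(i)]
\item There is $h\in A(\B)$, with $|h|\leq 1/8$ and $|h(\xi)-h(\xi')|\leq\omega(|\xi-\xi'|)$, such that the divisor
\[ V=\{(z,\xi)\in\D\times\B: z=h(\xi)\}\subset\Omega_\varphi \]
avoids the \v{S}ilov boundary and is a set of uniqueness for $H^p(\Omega_\varphi)$, for every $2<p\leq\infty$.
\item Every divisor in $\Omega_\varphi$ which avoids the \v{S}ilov boundary is contained, with multiplicities, in the zero divisor of a non-zero function in $H^2(\Omega_\varphi)$.
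\end{enumerate}
\end{thm}

In view of (ii), one might hope that Krantz's assertion becomes true in general if boundedness is replaced by a weaker condition. Our second result shows that no growth condition will do.

\begin{thm}\label{worm}
For every $n\geq2$ there is a smoothly bounded pseudoconvex domain $\Omega\subset\C^n$ with the following property. Given any continuous $M:\Omega\to(0,\infty)$, there is a divisor $V$ avoiding the \v{S}ilov boundary such that, if $f$ is holomorphic in $\Omega$, $f/M$ is bounded and $f$ vanishes on $V$, then $f\equiv0$.
\end{thm}

The weight $\varphi$ in Theorem \ref{main} is built from many small, smoothed point masses, each of which acts at one particular frequency like a fraction of a zero. This device comes from the counterexamples in \cite{sibony}, \cite{berndtsson} and \cite{fornaesssibony}. We use it to force long gaps in the Taylor series of \textit{every} function in $H^p$, $p>2$, and then show that a function with such gaps cannot vanish on a suitable lacunary graph. The domain in Theorem \ref{worm} is a variant of the worm of Diederich and Forn\ae ss \cite{df}.

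Section \ref{appl} contains some consequences of the two theorems and some remaining questions. In Section \ref{prelim} we record the basic properties of the domains $\Omega_\varphi$. Theorem \ref{main} is proved in Sections \ref{weight}, \ref{unique} and \ref{exist}, and Theorem \ref{worm} in Section \ref{wormsec}.

\section{Consequences of the theorems}\label{appl}

The two theorems exhibit two unrelated ways in which Rudin's theorem breaks down. In Theorem \ref{main}, the divisor meets each disk $\D\times\{\xi\}$ in a single point and has the bounded defining function $z-h(\xi)$ near its closure. The obstruction sits in a distant part of the boundary. In Theorem \ref{worm}, the domain is simple to write down, but the winding of its boundary allows the divisor to be arbitrarily large.

The first example also shows that the usual remedies for the pathologies of weakly pseudoconvex domains do not help here. The domain $\Omega_\varphi$ is contractible, and its closure is a compact sublevel set of a plurisubharmonic function on $\C^n$. Hence we obtain the following.

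\begin{cor}
In every dimension $n\geq2$, Krantz's assertion fails for a smooth connected divisor in a contractible, smoothly bounded domain which has a plurisubharmonic defining function and a polynomially convex closure.
\end{cor}

The extension property of Alexander fails in the same domain, already for a hyperplane section. The section $\Omega_\varphi\cap\{z=0\}$ is the ball $\B$. It meets the boundary transversally and avoids the \v{S}ilov boundary.

\begin{cor}\label{extension}
Let $\varphi$ and $h$ be as constructed in the proof of Theorem \ref{main}. If $p>2$, then no $f\in H^p(\Omega_\varphi)$ satisfies $f(0,w)=h(w)$ for all $w\in\B$.
\end{cor}

The proof is given at the end of Section \ref{unique}. Our next observation is that the conclusion of Rudin's theorem is unstable. Let $\Omega_0=\{|w|^2+\chi(z)<1\}$, which is a smoothly bounded convex domain.

\begin{cor}\label{unstable}
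Every divisor in $\Omega_0$ which avoids the \v{S}ilov boundary is the zero divisor of a bounded holomorphic function. On the other hand, the function $\varphi$ in Theorem \ref{main} can be chosen arbitrarily close to $0$ in the $C^\infty$ topology.
\end{cor}

This is proved at the end of Section \ref{exist}. Finally, a function in the Nevanlinna class of a smoothly bounded domain, or in one of its Hardy or Bergman spaces, is bounded by a constant multiple of $M=\exp(\operatorname{dist}(\cdot,\partial\Omega)^{-2n})$. Theorem \ref{worm} therefore has the following consequence.

\begin{cor}
In every dimension $n\geq 2$, there are a smoothly bounded pseudoconvex domain and a divisor avoiding its \v{S}ilov boundary which is a set of uniqueness for the Nevanlinna class and for all Hardy and Bergman spaces.
\end{cor}

Some natural questions are left undecided. Our method does not produce a H\"older continuous $h$ in Theorem \ref{main}, and we have not determined whether one exists. Nor do we know whether statement (ii) of that theorem holds for every domain with a smooth plurisubharmonic defining function, or whether Krantz's assertion is true for all smoothly bounded convex domains.

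\section{The domains $\Omega_\varphi$ and their Hardy spaces}\label{prelim}

In this section $\varphi$ is an arbitrary admissible function. We write $\Sp=\partial\B$, $d\eta$ for the normalized surface measure on $\Sp$, and $dA$ for the area measure in the plane.

\begin{lemma}\label{geometry}
The function $\rho$ is plurisubharmonic, $\Omega_\varphi$ is a smoothly bounded domain, and
$\Sh(\Omega_\varphi)=\partial\Omega_\varphi\cap\{|z|\geq1\}$.
\end{lemma}

\begin{proof}
The set $\Omega_\varphi$ is a bounded union of balls centered on the disk $\{|z|<4\}\times\{0\}$, so it is connected. The differential $d\rho$ vanishes only where $w=0$ and $|z|\leq3$, and there $\rho=-1$. The complex Hessian of $\rho$, applied to $(a,b)\in\C\times\C^{n-1}$, equals
\[ e^{2\varphi}\big(|b+2\varphi_z a w|^2+2\varphi_{z\bar z}|w|^2|a|^2\big)+\chi_{z\bar z}|a|^2\geq 0. \]
It is positive definite at boundary points with $|z|>1$, since there either $w\neq0$ or $|z|=4$. Over $\D$, the boundary is foliated by the disks $\xi=\text{const}$. Now apply \eqref{silov}.
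\end{proof}

For $0<p<\infty$, the space $H^p(\Omega_\varphi)$ consists of the holomorphic functions $f$ with
\[ \sup_{0<\epsilon<1/2}\int_{\{\rho=-\epsilon\}}|f|^p\,d\sigma<\infty, \]
where $d\sigma$ is the surface measure (see \cite{stein}), and $H^\infty(\Omega_\varphi)$ consists of the bounded ones. The level set $\{\rho=-\epsilon\}$ is parametrized by
\[ (z,\eta)\mapsto(z,\varrho(z)\eta),\qquad \varrho=(1-\epsilon-\chi)^{1/2}e^{-\varphi},\quad \eta\in\Sp. \]
By the coarea formula, $d\sigma$ is a constant multiple of $|\nabla\rho|\,\varrho^{2n-4}e^{-2\varphi}\,d\eta\,dA$. Hence, uniformly in $\epsilon$,
\begin{equation}\label{surface}
d\sigma\leq C\,d\eta\,dA\ \text{ everywhere},\qquad d\sigma\geq C^{-1}d\eta\,dA\ \text{ over }|z|<2.
\end{equation}

Every holomorphic function in $\Omega_\varphi$ has an expansion $f=\sum_{k\geq0}F_k(z,w)$, where $F_k$ is a homogeneous polynomial of degree $k$ in $w$ with coefficients holomorphic in $|z|<4$.

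\begin{lemma}\label{slices}
If $1\leq p<\infty$ and $f\in H^p(\Omega_\varphi)$, then for almost every $\eta\in\Sp$ we have
\begin{equation}\label{slicebound}
\sup_{k\geq0}\int_{|z|<2}|F_k(z,\eta)|^pe^{-pk\varphi(z)}\,dA(z)<\infty.
\end{equation}
\end{lemma}

\begin{proof}
For $0<s<1$, put
\[ I_s(\eta)=\int_{|z|<2}\int_0^{2\pi}\big|f\big(z,se^{-\varphi(z)}e^{i\theta}\eta\big)\big|^p\,\frac{d\theta}{2\pi}\,dA(z). \]
This quantity increases with $s$, and by \eqref{surface} its integral over $\Sp$ stays bounded as $s\to1$. By monotone convergence, $I(\eta)=\sup_sI_s(\eta)$ is finite almost everywhere. The $k$th Fourier coefficient of the function inside the absolute value is $s^ke^{-k\varphi(z)}F_k(z,\eta)$. H\"older's inequality, followed by letting $s\to1$, bounds each integral in \eqref{slicebound} by $I(\eta)$.
\end{proof}

\section{A weight which forces gaps in Taylor series}\label{weight}

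We now construct $\varphi$. The goal is to arrange that, for $k$ in certain long intervals, the bound \eqref{slicebound} forces $F_ke^{-k\varphi}$ to be very small near the origin.

Fix a smooth subharmonic function $\psi$ on $\C$ with $\psi(\zeta)=\log|\zeta|$ for $|\zeta|\geq1$. By the maximum principle, $\psi\leq0$ in $\D$. For $l\geq1$, put
\[ r_l=1+4^{-l},\qquad R_l=1+2\cdot4^{-l},\qquad \gamma_l=\frac1{4l}, \]
so that $R_{l+1}<r_l<R_l<2$. Given $l$ and a large integer $N$, we define
\begin{equation}\label{block}
P(z)=1-(z/r_l)^N,\qquad \delta=N^{-8l},\qquad u=\log\delta+\psi(P/\delta).
\end{equation}
Then $u$ is smooth and subharmonic on $\C$. It equals $\log|P|$ where $|P|\geq\delta$, and it is at most $\log\delta$ where $|P|\leq\delta$.

The following lemma is the place where the condition $p>2$ enters. A weight of order $\mu<1$ at a zero of $P$ nearly forces a full zero of the function as soon as $\mu>2/p$.

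\begin{lemma}\label{interp}
Fix $l\geq1$. The following holds for all sufficiently large $N$. Let $2<p<\infty$ and $2/p+\gamma_l\leq\mu\leq1-\gamma_l$. If $G$ is holomorphic in $|z|<R_l$ and
\[ \int_{|z|<R_l}|G|^pe^{-p\mu u}\,dA\leq1, \]
then $|G(z)|\leq 12/N$ for $|z|\leq1/2$.
\end{lemma}

\begin{proof}
We drop the index $l$. Let $\lambda_1,\dots,\lambda_N$ be the zeros of $P$. For large $N$, the disk of radius $\delta/(3N)$ about $\lambda_j$ lies in $|z|\leq r(1+1/N)<R$, where $|P'|\leq3N$. Thus $u\leq\log\delta$ on this disk, and the sub-mean value inequality gives $|G(\lambda_j)|^p\leq3N^2\delta^{p\mu-2}$. Since $\delta^{\gamma}=N^{-2}$, we obtain
\begin{equation}\label{atzeros}
|G(\lambda_j)|\leq2N\delta^{\mu-2/p}\leq 2/N.
\end{equation}

Let $d=(R-r)/4$. On the annulus $r+d<|z|<R$ we have $|P|\geq\Lambda:=(1+d/r)^N-1$, and $\Lambda\geq1$ for large $N$. On this annulus, the integrand in the hypothesis equals $|G|^p|P|^{-p\mu}$ and is subharmonic. Averaging over disks of radius $d$, we find that $|G|\leq d^{-1}|P|^\mu$ on the circle $\Gamma=\{|z|=r+2d\}$. Therefore
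\begin{equation}\label{oncircle}
|G/P|\leq d^{-1}\Lambda^{-\gamma}\quad\text{on }\Gamma.
\end{equation}

For $|z|\leq1/2$, the residue theorem gives
\[ \frac{G(z)}{P(z)}=\frac1{2\pi i}\int_\Gamma\frac{G(\zeta)\,d\zeta}{P(\zeta)(\zeta-z)}-\sum_{j=1}^N\frac{G(\lambda_j)}{P'(\lambda_j)(\lambda_j-z)}. \]
We have $|P'(\lambda_j)|=N/r$, $|\lambda_j-z|\geq1/2$ and $r\leq 5/4$, so by \eqref{atzeros} the sum is at most $5/N$ in modulus. By \eqref{oncircle}, the first term is at most $2d^{-1}\Lambda^{-\gamma}$. This decays exponentially in $N$, and so it is eventually less than $1/N$. Since $|P(z)|\leq2$, the lemma follows.
\end{proof}

To sum functions of the form \eqref{block}, we need bounds for their derivatives. For $1\leq j\leq l\leq N$ we have $|P^{(j)}|\leq N^j(1+|P|)$ on $\C$. The derivatives of order $j$ of $\zeta\mapsto\psi(\zeta/\delta)$ are bounded by $C_j\max(\delta,|\zeta|)^{-j}$. Since $1+|P|\leq 2\delta^{-1}\max(\delta,|P|)$, the chain rule shows that all derivatives of $u$ of orders $1,\dots,l$ are bounded on $\C$ by $C_l(N/\delta)^l$. Also, $u(0)=0$. Writing $\|\cdot\|_l$ for the $C^l$ norm on the disk $|z|\leq l+4$, we conclude that
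\begin{equation}\label{derivs}
\|u\|_l\leq C_l'N^{l(8l+1)}.
\end{equation}

We now choose integers $N_1,N_2,\dots$ recursively. Let $P_l,\delta_l,u_l$ be given by \eqref{block} with $N=N_l$. Put $k_0=1$ and
\[ k_l=N_l^{\,l(8l+1)+1},\qquad \varepsilon_l=\frac{1-3\gamma_l/2}{k_l},\qquad a_l=N_l^{-1/4}. \]
We take $N_l$ so large that the following conditions are met.
\begin{enumerate}[(a)]
\item Lemma \ref{interp} applies, and $|P_l|\geq1/2\geq\delta_l$ on $|z|\leq R_{l+1}$.
\item $\|\varepsilon_lu_l\|_l\leq2^{-l}/k_{l-1}$.
\item $k_l\geq2k_{l-1}$, $\ \sqrt{N_l}\leq\gamma_lk_l/2$, and $k_{l-1}2^{-\sqrt{N_l}/k_{l-1}}\leq N_l^{-1/2}$.
\item $a_l\leq2^{-l-3}\min\big(1,\omega(1/k_l)\big)$.
\end{enumerate}
Condition (b) can be met by \eqref{derivs}. Condition (d) can be met because, for fixed $l$, the number $a_l$ is a fixed positive power of $1/k_l$, while $\omega$ is weaker than H\"older.

Let $v_l(z)=c_l\,\kappa(|z|^2-R_{l+1}^2)$, with $c_l>0$ so small that $\|v_l\|_l\leq2^{-l}/k_l$, and define
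\begin{equation}\label{phi}
\varphi=\sum_{l\geq1}(\varepsilon_lu_l+v_l).
\end{equation}
The series converges in $C^\infty(\C)$. Its $l$th term vanishes at the origin, is subharmonic on $\C$, is harmonic in $|z|<R_{l+1}$ by (a), and has positive Laplacian for $|z|>R_{l+1}$. Since $R_l$ decreases to $1$, the function $\varphi$ is admissible.

\begin{prop}\label{gap}
Let $2<p<\infty$, and let $l$ be so large that $3\gamma_l\leq1-2/p$. Suppose that $|k-k_l|\leq\sqrt{N_l}$, and that $F$ is holomorphic in $|z|<2$ with
\[ \int_{|z|<2}|F|^pe^{-pk\varphi}\,dA\leq1. \]
Then $|F(z)|e^{-k\varphi(z)}\leq24e^8/N_l$ for $|z|\leq1/2$.
\end{prop}

\begin{proof}
The terms of \eqref{phi} with index less than $l$ are harmonic in $|z|<R_l$. In this disk we can therefore write
\[ \varphi=\re g_l+\varepsilon_lu_l+E,\qquad E=\sum_{j>l}\varepsilon_ju_j+\sum_{j\geq l}v_j, \]
with $g_l$ holomorphic. By (b) and the choice of the $c_j$, we have $|E|\leq2/k_l$. By (c), $k\leq2k_l$, so that $k|E|\leq4$. Again by (c), the number $\mu=k\varepsilon_l$ lies in $[1-2\gamma_l,1-\gamma_l]$, and so it satisfies the hypothesis of Lemma \ref{interp}.

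The function $G=Fe^{-kg_l}$ satisfies
\[ |F|e^{-k\varphi}=|G|e^{-\mu u_l}e^{-kE}. \]
Thus Lemma \ref{interp} applies to $e^{-4}G$, and $|G|\leq12e^4/N_l$ for $|z|\leq1/2$. For such $z$ we also have $e^{-\mu u_l}=|P_l|^{-\mu}\leq2$ by (a), and the estimate follows.
\end{proof}

\section{Gaps prohibit vanishing on a lacunary graph}\label{unique}

In this section we prove part (i) of Theorem \ref{main}, with $\varphi$ given by \eqref{phi}. We begin with a statement about functions on the bidisk. The idea is that substituting a lacunary series for $z$ moves the Taylor coefficients of $\partial_zG$ into the gaps of $G$, where there is nothing to cancel them.

\begin{lemma}\label{lacunary}
Let $G(z,t)=\sum_{k\geq0}G_k(z)t^k$ be holomorphic in $\D\times\D$. Assume that for some constant $C$ and all $|z|\leq1/2$ we have
\begin{equation}\label{gapbounds}
|G_k(z)|\leq C\ \text{ for all }k,\qquad |G_k(z)|\leq C/N_l\ \text{ whenever }|k-k_l|\leq\sqrt{N_l}.
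\end{equation}
Let $q(t)=\sum_{l\geq1}\alpha_lt^{k_l}$, where $|\alpha_l|\leq a_l$ and $\limsup_l|\alpha_l|/a_l>0$. If $G(q(t),t)=0$ for all $t\in\D$, then $G\equiv0$.
\end{lemma}

\begin{proof}
Let $H=\sum_kH_k(z)t^k$ be one of the derivatives $\partial_z^sG$, $s\geq0$. By Cauchy's estimates, the $H_k$ satisfy \eqref{gapbounds} for $|z|\leq1/4$, with a constant $C$ depending on $s$. We shall show that if $H$ vanishes on the graph of $q$, then so does $\partial_zH$. By induction, all derivatives $\partial_z^sG$ then vanish on the graph, and this gives $G\equiv0$.

Write $\partial_zH(q(t),t)=\sum_{j\geq0}d_jt^j$, and let $q_l(t)=\sum_{i<l}\alpha_it^{k_i}$. By (c), we have $q-q_l=\alpha_lt^{k_l}+O(t^{2k_l})$ as $t\to0$. Taylor's formula in the first variable gives
\[ 0=H(q(t),t)=H(q_l(t),t)+\alpha_lt^{k_l}\,\partial_zH(q(t),t)+O(t^{2k_l}). \]
Fix $j$, and take $l$ so large that $j\leq\sqrt{N_l}$. Then $j<k_l$, and by comparing the coefficients of $t^{k_l+j}$ we get
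\begin{equation}\label{coefficient}
-\alpha_ld_j=\sum_{k=0}^{k_l+j}[t^{k_l+j-k}]\,H_k(q_l(t)),
\end{equation}
where $[t^i]$ denotes the $i$th Taylor coefficient at the origin.

The polynomial $q_l$ has degree at most $k_{l-1}$. By (d), it satisfies $|q_l(t)|\leq2\sum_ia_i\leq1/4$ on the disk $|t|\leq\tau:=2^{1/k_{l-1}}$. Consequently,
\[ \big|[t^i]\,H_k(q_l(t))\big|\leq\tau^{-i}\sup_{|z|\leq1/4}|H_k(z)|. \]
The sum in \eqref{coefficient} has at most $3\sqrt{N_l}$ terms with $k\geq k_l-\sqrt{N_l}$, and each of them is bounded by $C/N_l$. In the remaining terms, the index $i=k_l+j-k$ exceeds $\sqrt{N_l}$. Since $1-\tau^{-1}\geq1/(2k_{l-1})$, their total contribution is at most
\[ C\sum_{i>\sqrt{N_l}}\tau^{-i}\leq2Ck_{l-1}2^{-\sqrt{N_l}/k_{l-1}}\leq2CN_l^{-1/2}, \]
by (c). Altogether, $|\alpha_ld_j|\leq5CN_l^{-1/2}=5Ca_l^2$ for all large $l$. As $a_l\to0$ and $\limsup_l|\alpha_l|/a_l>0$, we conclude that $d_j=0$.
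\end{proof}

To pass to higher dimensions we use the following theorem of Ryll and Wojtaszczyk \cite{rw}. For $n=2$ one simply takes $W_k(\xi)=\xi^k$.

\begin{prop}\label{rwprop}
There is a constant $c>0$, depending only on the dimension, such that for every $k\geq1$ there is a homogeneous polynomial $W_k$ of degree $k$ on $\C^{n-1}$ with $|W_k|\leq1$ on $\B$ and $\int_\Sp|W_k|^2\,d\eta\geq c^2$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, part (i)]
Define
\[ h(\xi)=\sum_{l\geq1}a_lW_{k_l}(\xi). \]
By (d), $h\in A(\B)$ and $|h|\leq1/8$. We have $|W_k|\leq3$ on the ball of radius $1+1/k$, so Cauchy's estimate shows that $W_k$ is $3k$-Lipschitz on $\conj\B$. With $s=|\xi-\xi'|$, the concavity of $\omega$ gives
\[ |W_k(\xi)-W_k(\xi')|\leq3\min(1,ks)\leq3\,\omega(s)/\omega(1/k). \]
It now follows from (d) that $|h(\xi)-h(\xi')|\leq\omega(s)$. The graph $V$ of $h$ is closed in $\D\times\B$ and lies over $|z|\leq1/8$. It is therefore a divisor in $\Omega_\varphi$, and it avoids the \v{S}ilov boundary by Lemma \ref{geometry}.

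Since $H^\infty\subset H^p$, we may assume that $2<p<\infty$. Let $f=\sum_kF_k\in H^p(\Omega_\varphi)$. Each of the sets $\{\eta\in\Sp:|W_k(\eta)|\geq c/2\}$ has measure at least $3c^2/4$. Hence the set of points $\eta$ which satisfy $|W_{k_l}(\eta)|\geq c/2$ for infinitely many $l$ has positive measure. Let $Y$ be its subset on which \eqref{slicebound} holds. By Lemma \ref{slices}, $Y$ has positive measure too.

Fix $\eta\in Y$, and consider the restriction of $f$ to the slice $\xi=t\eta$, namely
\[ G(z,t)=f\big(z,e^{-g(z)}t\eta\big)=\sum_{k\geq0}G_k(z)t^k,\qquad G_k(z)=F_k(z,\eta)e^{-kg(z)}. \]
We have $|G_k|=|F_k(\cdot,\eta)|e^{-k\varphi}$ in $\D$. The first bound in \eqref{gapbounds} follows from \eqref{slicebound} and the sub-mean value inequality. The second follows from Proposition \ref{gap} for large $l$, and for the remaining $l$ by increasing $C$.

Assume now that $f$ vanishes on $V$. Then $G(q(t),t)=0$, where
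\[ q(t)=h(t\eta)=\sum_{l\geq1}a_lW_{k_l}(\eta)t^{k_l}, \]
and Lemma \ref{lacunary} gives $G\equiv0$. Thus, for every $k$ and every $z\in\D$, the polynomial $F_k(z,\cdot)$ vanishes on $Y$. A homogeneous polynomial which vanishes on a subset of $\Sp$ of positive measure is zero, and so $f\equiv0$.
\end{proof}

We remark that \eqref{gapbounds} was obtained above for an arbitrary $f\in H^p(\Omega_\varphi)$. If $f(0,w)=h(w)$, then $|G_{k_l}(0)|=a_l|W_{k_l}(\eta)|\geq cN_l^{-1/4}/2$ for infinitely many $l$, which contradicts \eqref{gapbounds}. This proves Corollary \ref{extension}.

\section{Existence of vanishing functions in $H^2$}\label{exist}

We turn to part (ii) of Theorem \ref{main}, which holds for every admissible $\varphi$. We first describe the divisors in question.

\begin{lemma}\label{weierstrass}
Let $V$ be a non-zero divisor in $\Omega_\varphi$ which avoids the \v{S}ilov boundary. Then $V$ lies over a disk $|z|\leq a$ with $a<1$. In the coordinates \eqref{coords}, it is the zero divisor of a polynomial
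\[ Q(z,\xi)=\prod_{i=1}^d\big(z-\lambda_i(\xi)\big),\qquad|\lambda_i(\xi)|\leq a, \]
whose coefficients are holomorphic in $\B$.
\end{lemma}

\begin{proof}
By Lemma \ref{geometry} and compactness, there is $a<1$ such that $|z|\leq a$ on $\conj V\cap\partial\Omega_\varphi$. The irreducible components of $V$ have positive dimension, so they are not compact, and the maximum principle gives $|z|\leq a$ on all of $V$. In the convex domain $\D\times\B$, the divisor $V$ has a defining function. By the argument principle, the number $d$ of its zeros in $\D\times\{\xi\}$ is independent of $\xi$, and their power sums are holomorphic in $\xi$. As in the Weierstrass preparation theorem, this yields $Q$.
\end{proof}

The difficulty is that $Q$ is defined only over $\D$. We shall overcome it by solving a Cousin problem in the following Hilbert spaces. For an open subset $U$ of the disk $D=\{|z|<4\}$, let $\h(U)$ consist of the functions $f$ which are holomorphic on $\{z\in U,\ |w|<e^{-\varphi(z)}\}$ and satisfy
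\[ \|f\|_U^2:=\sup_{0<s<1}\int_U\int_\Sp\big|f\big(z,se^{-\varphi(z)}\eta\big)\big|^2\,d\eta\,dA(z)<\infty. \]
Bounded holomorphic functions act as multipliers on $\h(U)$, with norm at most their supremum. If $p_\beta$ are the monomials in $w$, normalized in $L^2(\Sp)$, and $f=\sum_\beta f_\beta(z)p_\beta(w)$, then
\begin{equation}\label{parseval}
\|f\|_U^2=\sum_\beta\int_U|f_\beta|^2e^{-2|\beta|\varphi}\,dA.
\end{equation}
Conversely, any family of holomorphic functions $f_\beta$ for which this sum is finite defines an element of $\h(U)$. Indeed, the series converges locally uniformly, by the sub-mean value inequality, the continuity of $\varphi$, and the identity $\sum_\beta|p_\beta(w)|^2=(1-|w|^2)^{1-n}$. By \eqref{surface} and \eqref{parseval}, the restriction to $\Omega_\varphi$ of a function in $\h(D)$ belongs to $H^2(\Omega_\varphi)$.

\begin{lemma}\label{splitting}
Let $0<b<b'<1$, $U_1=\{|z|<b'\}$, $U_2=\{b<|z|<4\}$ and $U=U_1\cap U_2$. There are bounded linear operators $T_i:\h(U)\to\h(U_i)$, $i=1,2$, such that $T_1f-T_2f=f$ over $U$.
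\end{lemma}

\begin{proof}
Let $\vartheta$ be a smooth function on $\C$ which equals $1$ near $|z|\leq b$ and $0$ near $|z|\geq b'$. Given $f\in\h(U)$, let $s_\beta$ be the solution of minimal norm in $L^2(D,e^{-2|\beta|\varphi})$ of the equation
\[ \frac{\partial s_\beta}{\partial\bar z}=f_\beta\,\frac{\partial\vartheta}{\partial\bar z}. \]
It depends linearly on $f_\beta$. By H\"ormander's theorem \cite{hormander}, in a planar disk with any subharmonic weight, the norm of the minimal solution is at most a constant times the norm of the right-hand side, and the constant depends only on the radius. In particular, it is independent of $\beta$. The functions $s_\beta+(1-\vartheta)f_\beta$ and $s_\beta-\vartheta f_\beta$ are holomorphic in $U_1$ and $U_2$, respectively. We take them as the coefficients of $T_1f$ and $T_2f$, and boundedness follows from \eqref{parseval}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part (ii)]
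Let $a$ and $Q$ be as in Lemma \ref{weierstrass}, and apply Lemma \ref{splitting} with $a<b<b'<1$. For a positive integer $\nu$, put
\[ Q_\nu(z,\xi)=\prod_{i=1}^d\big(z^\nu-\lambda_i(\xi)^\nu\big). \]
Being symmetric in the $\lambda_i$, this function is holomorphic. It is bounded on $\D\times\B$ and divisible by $Q$. Over $U$ we have $Q_\nu=z^{d\nu}(1+E_\nu)$, where
\[ \sup|E_\nu|\leq\big(1+(a/b)^\nu\big)^d-1\to0\qquad(\nu\to\infty). \]
For large $\nu$, the operator $f\mapsto E_\nu T_1f$ on $\h(U)$ has norm at most $1/2$. The equation
\[ f=E_\nu(1-T_1f) \]
then has a solution $f\in\h(U)$ with $\|f\|_U\leq2\|E_\nu\|_U$. We fix $\nu$ so large that, in addition, $\|T_1f\|_{U_1}<\|1\|_{U_1}$.

Set $\Phi_i=1-T_if\in\h(U_i)$. Then $\Phi_1\not\equiv0$, and over $U$ we have $\Phi_2-\Phi_1=f=E_\nu\Phi_1$. In other words, $z^{d\nu}\Phi_2=Q_\nu\Phi_1$ over $U$. The function
\[ F=\begin{cases}Q_\nu\Phi_1&\text{over }U_1,\\ z^{d\nu}\Phi_2&\text{over }U_2\end{cases} \]
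is thus a well defined non-zero element of $\h(D)$, and so it belongs to $H^2(\Omega_\varphi)$. It is divisible by $Q$ over $U_1$, and therefore its zero divisor contains $V$.
\end{proof}

Theorem \ref{main} is now proved, and it remains to verify Corollary \ref{unstable}. The proofs of Lemmas \ref{geometry} and \ref{weierstrass} apply to $\Omega_0$, with the disk $|z|<3$ in place of $\D$ and with $\xi=w$. In this case, $Q$ is defined and bounded on $D\times\B\supset\Omega_0$, which gives the first assertion. For the second, note that $\varphi$ remains admissible, and Proposition \ref{gap} remains valid for all large $l$, if finitely many terms are deleted from \eqref{phi}. The tails of that series tend to zero in $C^\infty(\C)$.

\section{Winding of the boundary prohibits all growth bounds}\label{wormsec}

In this last section we prove Theorem \ref{worm}. We use coordinates $(z,w,\zeta)\in\C\times(\C\setminus\{0\})\times\C^{n-2}$, where $\zeta$ is absent if $n=2$, and we write $t=\log|w|^2$. Put
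\[ \rho_0=|\zeta|^2-\re(ze^{-it}),\qquad q=|z|^2+|\zeta|^2+t^2-16,\qquad \rho=\rho_0+c\,\kappa(q). \]
By Sard's theorem, we may choose $c>0$ so that $-c$ is a regular value of $\rho_0/\kappa(q)$ on $\{q>0\}$. For $n=2$, the set $\{\rho_0<0\}$ is the Levi-flat model of the worm domain which was studied by Kiselman \cite{kiselman} and Barrett \cite{barrett}. The second term of $\rho$ closes it up, by a standard device (compare \cite{amar}).

\begin{lemma}\label{wormgeometry}
Every component $\Omega$ of $\{\rho<0\}$ is a smoothly bounded pseudoconvex domain, and $\Sh(\Omega)\subset\{q\geq0\}$.
\end{lemma}

\begin{proof}
On $\{\rho\leq0\}$ we have $c\kappa(q)\leq|z|\leq(q+16)^{1/2}$. Hence $q$ is bounded there, and the set is compact. At a zero of $\rho$ with $q>0$ we have $d\rho\neq0$ by the choice of $c$. Where $q\leq0$, we have $\partial\rho/\partial z=-e^{-it}/2\neq0$. Thus the boundary is smooth.

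Use a branch $\tau$ of $\log w$ as a local coordinate. Let $v=(a,b,a')$ be a vector in the coordinates $(z,\tau,\zeta)$, and let $L$ denote the complex Hessian. The function
\[ e^{2\im\tau}\rho_0=|\zeta e^{-i\tau}|^2-\re(ze^{-2i\tau}) \]
is plurisubharmonic, and so
\[ L\rho_0(v)+2|\partial\rho_0(v)||b|+\rho_0|b|^2\geq0. \]
At a boundary point we have $\rho_0\leq0$, and a complex tangent vector satisfies $\partial\rho_0(v)=-c\kappa'(q)\,\partial q(v)$. Using $Lq(v)=|a|^2+2|b|^2+|a'|^2$ and $\kappa''\geq\kappa'\geq 0$, we obtain for such a vector
\[ L\rho(v)\geq c\kappa'(q)\big(Lq(v)-2|\partial q(v)||b|+|\partial q(v)|^2\big)\geq0. \]
This proves pseudoconvexity.

For $\sigma\in\C$, the map $(z,w,\zeta)\mapsto(ze^{2i\sigma},we^\sigma,\zeta e^{i\sigma})$ multiplies $\rho_0$ by $e^{-2\im\sigma}$. Thus a non-constant analytic disk in the boundary passes through every boundary point with $q<0$. No such point is strictly pseudoconvex, and the last claim follows from \eqref{silov}.
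\end{proof}

\begin{proof}[Proof of Theorem \ref{worm}]
For $0<a\leq1$, let
\[ V_a=\{z=a,\ |t|<\pi/2,\ |\zeta|^2<a\cos t\}. \]
All these sets are contained in the compact set $\{|z|\leq1,\ |t|\leq\pi/2,\ |\zeta|\leq1\}$, on which $q<0$. In particular, they lie in $\{\rho<0\}$. Their union is connected, and we let $\Omega$ be the component of $\{\rho<0\}$ which contains it.

On $\Omega\cap\{z=a\}$ we have $|\zeta|^2<a\cos t$, so this set has no points with $|t|=\pi/2$. Therefore $V_a$ is relatively open and closed in it, and is a divisor in $\Omega$. Since $\Omega$ does not meet $\{z=0\}$, any subset $Z$ of $(0,1]$ which accumulates only at $0$ defines a divisor $V=\bigcup_{a\in Z}V_a$. By Lemma \ref{wormgeometry}, $V$ avoids the \v{S}ilov boundary. It remains to choose $Z$.

For $l\geq2$, put $s_l=2^{-l-1}$ and
\[ \Delta_l=\{|z-1/2|\leq1/2-4^{-l}\},\qquad K_l=\Delta_l\times\{|w|=1\}\times\{|\zeta|\leq s_l\}. \]
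On $K_l$ we have $q<0$ and $|\zeta|^2<4^{-l}\leq\re z$. As $K_l$ is connected and meets $V_{1/2}$, it is a compact subset of $\Omega$. The disk $\Delta=\{|z-1/2|\leq1/4\}$ and the interval $I_l=[2\cdot4^{-l},3\cdot4^{-l}]$ are compact subsets of the interior of $\Delta_l$. Hence the pseudohyperbolic distance in $\Delta_l$ between a point of $\Delta$ and a point of $I_l$ is at most some number $\theta_l<1$. Choose an integer $J_l$ with
\[ \theta_l^{J_l}\max_{K_l}M\leq s_l^{\,l}, \]
and let $Z$ consist of $J_l$ distinct points from each interval $I_l$.

Suppose that $|f|\leq CM$ and that $f$ vanishes on $V$. If $|w|=1$ and $|\zeta|\leq s_l$, then $f(\cdot,w,\zeta)$ vanishes at the $J_l$ chosen points of $I_l$. Dividing by the corresponding Blaschke product of $\Delta_l$, we get
\[ |f(z,w,\zeta)|\leq Cs_l^{\,l},\qquad z\in\Delta,\quad|w|=1,\quad|\zeta|\leq s_l. \]
We apply Cauchy's estimates in $\zeta$ and let $l\to\infty$. It follows that $f$ and all its derivatives with respect to $\zeta$ vanish on $\Delta\times\{|w|=1\}\times\{0\}$. Being holomorphic in $z$ and $w$, these functions vanish to infinite order in those variables at $(1/2,1,0)$. Thus the Taylor series of $f$ at this point is zero, and $f\equiv0$.
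\end{proof}

\end{document}
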